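# Singular Lane–Emden–Fowler equations in rough domains: sharp bounds, a Wiener test for existence, and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\operatorname{div}(A\nabla u)=f\,g(u)$ with $u>0$ and zero boundary values, where $g$ is any positive, continuous, nonincreasing function. The model is $g(u)=u^{-\gamma}$. We first classify the solutions in an arbitrary domain. We then treat uniform domains with the capacity density condition, which include all bounded Lipschitz domains, Lipschitz epigraphs and NTA domains. There we determine every solution at every point, up to constants independent of $g$, and give a necessary and sufficient integral test for existence. For $g(u)=u^{-\gamma}$ we also characterize the boundary points at which quotients of solutions are continuous.

## 1. Introduction

Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be a domain. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $D=\operatorname{diam}\Omega\le\infty$. Let $L=-\operatorname{div}(A\nabla)$, with $A$ measurable, symmetric and $\Lambda^{-1}I\le A\le\Lambda I$. The words *harmonic* and *subharmonic* refer to $L$. Let $g:(0,\infty)\to(0,\infty)$ be continuous and nonincreasing, and let $0<f\in L^\infty_{\rm loc}(\Omega)$. We consider

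$$Lu=f\,g(u)\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$

Solutions are weak solutions in $W^{1,2}_{\rm loc}(\Omega)\cap C(\overline\Omega)$. Nothing is assumed at infinity. When $g(t)=t^{-\gamma}$, $\gamma>0$, we write $\alpha=2/(1+\gamma)$.

### Previous results

- **Smooth bounded domains.** Crandall, Rabinowitz and Tartar [CRT] showed that $u\approx p(\delta)$, where $-p''=g(p)$ and $p(0)=0$. For powers, see also Lazer–McKenna [LM] and Gui–Lin [GL].

- **Bounded Lipschitz domains, $g=t^{-\gamma}$.** Guo, Li and Zhang [GLZ1] bounded $u$ by comparison with interior and exterior cones. Their bounds match at the vertex of a noncritical cone, and in a critical cone under an extra hypothesis. They proved that quotients of solutions are bounded but may be discontinuous. They gave sufficient conditions for continuity and left open the case of $C^1$ domains with $\gamma=1$. Sharp rates in critical cones are due to Wu and Zhang, whose work I know only through the account in [H+]. Planar corners are treated in [H+].

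- **Unbounded domains, $g=t^{-\gamma}$.** Montoro, Muglia and Sciunzi [MMS] settled the half-space. Guo, Li and Zhang [GLZ2] settled Lipschitz epigraphical cones for $f\approx1$. Solutions exist exactly when $\alpha$ is less than the degree of the positive harmonic function of the cone, and they then form a one-parameter family.

- **General domains.** Grigor'yan and Verbitsky [GV] proved upper bounds for negative powers. Verbitsky [V] proved two-sided bounds in uniform domains for the increasing powers $u^q$, $0<q<1$.

To my knowledge, no matching bounds were known in a general Lipschitz domain, and no existence criterion in a general Lipschitz epigraph, even for $-\Delta u=u^{-\gamma}$.

### New results

Let $\mathcal H_0$ be the cone of nonnegative harmonic functions vanishing continuously on $\partial\Omega$. Let $h[u]$ be the greatest harmonic minorant of $u$.

**Theorem A (any domain).** *If (P) is solvable, it has a least solution $\Psi_0$, and $u\mapsto h[u]-h[\Psi_0]$ is a bijection from the set of all solutions onto $\mathcal H_0$. The solution $\Psi_h$ corresponding to $h$ satisfies*
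$$\max\{\Psi_0,h\}\le\Psi_h\le\Psi_0+h .$$
*If $g(t)=t^{-\gamma}$, then $h[\Psi_0]=0$.*

The proof is a soft argument. It leaves two questions: when does $\Psi_0$ exist, and how large is it?

Call $\Omega$ *admissible* if it satisfies the following two conditions.

- **(U)** Any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $\Lambda|x-y|$ whose points $z$ satisfy $\min\{|z-x|,|z-y|\}\le\Lambda\delta(z)$.
- **(C)** $\operatorname{cap}\big(\overline{B(\xi,r)}\setminus\Omega,\,B(\xi,2r)\big)\ge\Lambda^{-1}r^{n-2}$ for all $\xi\in\partial\Omega$ and $r>0$.

Except in Theorem A and Section 2, we assume that $\Omega$ is admissible and that
$$\Lambda^{-1}\delta^{-\beta}\le f\le\Lambda\delta^{-\beta}\qquad\text{for some }\beta<2 .$$

Let $G$ be the Green function, $G\varphi=\int_\Omega G(\cdot,y)\varphi(y)\,dy$, and $B_z=B(z,\delta(z)/10)$. We fix a reference function $H$.

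- If $\Omega$ is unbounded, $\mathcal H_0$ is a ray, and $H>0$ is a generator.
- If $\Omega$ is bounded, $H=G1_{B_{x_0}}$, where $x_0$ maximizes $\delta$.

Write $H^*(x,r)=\sup_{\Omega\cap B(x,r)}H$. For $m>0$ define

$$V_m=\min\Big\{\frac{\delta^{-\beta}g(mH)}{mH},\ \frac1{\delta^{2}}\Big\},\qquad W_m=\frac{G(V_mH)}{H},\qquad \mathfrak m_\varepsilon(x)=\inf\{m>0:\ W_m(x)\le\varepsilon\}.$$

For $\xi\in\partial\Omega$ and $U\subset\Omega$ define the Wiener-type integral
$$\mathcal I_m(\xi,U)=\int_U\frac{V_m(y)\,H(y)^2}{|y-\xi|^{n-2}\,H^*(\xi,|y-\xi|)^2}\,dy .$$
These quantities involve only $g$ and the linear objects $G$ and $H$.

**Theorem B (main theorem).** *There are $\varepsilon_0\in(0,1)$ and $C$, depending only on $n,\Lambda,\beta$, with the following properties.*

1. *If $\Omega$ is bounded, (P) has exactly one solution. If $\Omega$ is unbounded and $\xi\in\partial\Omega$, then (P) is solvable if and only if $\mathcal I_m(\xi,\Omega\setminus B(\xi,1))<\infty$ for some $m$.*
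2. *If (P) is solvable, then for $0<\varepsilon\le\varepsilon_0$ and every $x\in\Omega$,*
$$C^{-1}\varepsilon\,\mathfrak m_\varepsilon(x)H(x)\ \le\ \Psi_0(x)\ \le\ C\,\mathfrak m_\varepsilon(x)H(x).$$

Put $\mathfrak m=\mathfrak m_{\varepsilon_0}$. In the unbounded case, the solutions are therefore exactly the functions $\Psi_{KH}\approx(K+\mathfrak m)H$, $K\ge0$. No growth or doubling condition is placed on $g$. For instance, $g(t)=e^{1/t}$ is allowed.

**Corollary C.** *Let $g(t)=t^{-\gamma}$ and $\beta=0$, and set*
$$J_p(x)=\Big(\int_{\delta(x)}^D\Big(\frac{r^\alpha}{H^*(x,r)}\Big)^p\frac{dr}r\Big)^{1/p}.$$

1. *$cJ_{1+\gamma}\le\mathfrak m\le CJ_1$, with constants depending only on $n,\Lambda,\gamma$.*
2. *If $\gamma\le1$, then $\mathfrak m\approx J_{1+\gamma}$. For unbounded $\Omega$, (P) is then solvable if and only if $\int^\infty r\,H^*(\xi,r)^{-1-\gamma}\,dr<\infty$.*
3. *(P) has a solution $u\approx\delta^\alpha$ if and only if there are $\eta,C'>0$ such that $H^*(\xi,r)\le C'(r/R)^{\alpha+\eta}H^*(\xi,R)$ for all $\xi\in\partial\Omega$ and $0<r<R<D$.*

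In a cone, $H$ is homogeneous. So part 1 and Theorem A recover the threshold and the classification of [GLZ2].

A *local solution* at $\xi\in\partial\Omega$ is a positive solution of the equation in some $\Omega\cap B(\xi,r)$ that vanishes continuously on $\partial\Omega\cap B(\xi,r)$.

**Theorem D.** *Let $\Omega$ be bounded, $g(t)=t^{-\gamma}$ and $\xi\in\partial\Omega$. Local solutions $u,v$ satisfy $u\approx\mathfrak mH$ and $|u/v-1|\le C/\mathfrak m$ near $\xi$, with constants depending on $u,v$. As $x\to\xi$, exactly one of the following holds.*

1. *$W_1\to\infty$, or equivalently $\mathcal I_1(\xi,\Omega)=\infty$. Then $u/v\to1$ for all $u,v$.*
2. *$W_1$ has a finite limit. Then every quotient $u/v$ has a limit, and this limit is not always $1$.*
3. *$W_1$ has no limit in $[0,\infty]$. Then some quotient $u/v$ has no limit.*

Section 8 gives three applications. The tangent cone at infinity does not determine solvability. Continuity of quotients fails in the $C^1$ case left open in [GLZ1]. Critical cones with an edge have a continuum of logarithmic rates.

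**Method and credit.** Parametrizing solutions by harmonic functions is standard for other semilinear equations [MV], and it is used for planar corners in [H+]. The lower bound in Theorem B rests on a quantitative form of the Beurling–Dahlberg–Sjögren theorem on minimally thin sets. Deriving such results from Hardy's inequality is an idea of Aikawa [A1], and our use of the 3G inequality follows [KV, V]. The upper bound comes from a supersolution built separately for each point $x$ by a stopping-time covering.

## 2. Classification

If (P) is solvable, $\Omega$ carries a nonconstant positive superharmonic function, so $G$ exists. In this section we assume only that $G$ exists.

Let $\mathcal S$ be the class of nonnegative $w\in C(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ with $0\le Lw\in L^\infty_{\rm loc}(\Omega)$. We use three standard facts.

- If $0\le\varphi\in L^\infty_{\rm loc}$, then either $G\varphi\equiv\infty$, or $G\varphi\in\mathcal S$ and $LG\varphi=\varphi$.
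- A subharmonic minorant of a finite $G\varphi$ is nonpositive.
- Every $w\in\mathcal S$ has the Riesz decomposition $w=h[w]+G(Lw)$.

Fix an increasing exhaustion of $\Omega$ by smooth domains $\Omega_j\Subset\Omega$.

**Lemma 2.1.** *Let $u,w\in\mathcal S$. If $h[u]\le w$, and $Lu\le Lw$ on $\{u>w\}$, then $u\le w$.*

*Proof.* The continuous function $(u-w)_+$ is subharmonic where it is positive, hence subharmonic in $\Omega$. It is at most $G(Lu)$, so it vanishes. ∎

Let $0\le\sigma\in L^\infty_{\rm loc}$, with $\sigma$ not a.e. zero. A *$\sigma$-supersolution* is a positive $w\in\mathcal S$ with $Lw\ge\sigma g(w)$.

**Lemma 2.2.** *Let $h\ge0$ be harmonic, and suppose that some $\sigma$-supersolution lies above $h$. Then there is a least one, $u$. It solves $Lu=\sigma g(u)$, and it is the increasing limit of functions*
$$u_j=h+G\varphi_j,\qquad \varphi_j=1_{\Omega_j}\,\sigma\,g(u_j+1/j).$$

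*Proof.* The map $v\mapsto h+G\big(1_{\Omega_j}\sigma g(v_++1/j)\big)$ is continuous on $C(\overline{\Omega_j})$. Its range is precompact by the De Giorgi–Nash estimate. Schauder's fixed point theorem gives $u_j$.

By Lemma 2.1, $u_j\le u_{j+1}\le w$ for every $\sigma$-supersolution $w\ge h$. For large $j$ we have $u_j>0$, so the $\varphi_j$ are locally uniformly bounded. Interior estimates allow us to pass to the limit. ∎

*Proof of Theorem A.* Lemma 2.2 with $\sigma=f$ and $h=0$ gives $\Psi_0$. It lies below every solution, so it vanishes on $\partial\Omega$.

For a solution $u$ we have $0\le h[u]-h[\Psi_0]\le u$, so this difference lies in $\mathcal H_0$. The map is injective by Lemma 2.1.

Given $h\in\mathcal H_0$, the function $\Psi_0+h$ is an $f$-supersolution. Lemma 2.2 yields a solution $u$ with $h[\Psi_0]+h\le u\le\Psi_0+h$. Taking greatest harmonic minorants gives $h[u]=h[\Psi_0]+h$.

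If $g(t)=t^{-\gamma}$, put $w=\frac12h[\Psi_0]+2^\gamma G(L\Psi_0)$. Then $w\ge\Psi_0/2$, so $Lw=f(\Psi_0/2)^{-\gamma}\ge fw^{-\gamma}$. Hence $\Psi_0\le w$, which gives $h[\Psi_0]\le\frac12h[\Psi_0]$. ∎

## 3. Linear estimates

In Sections 3–5, constants depend only on $n,\Lambda,\beta$ and on any indicated parameter. We use the following known facts about admissible domains.

**(L1) Hardy's inequality** [An, Le]. For $v\in W^{1,2}_0(\Omega)$,
$$\int v^2\delta^{-2}\le C\,\mathcal E(v,v),\qquad\text{where }\mathcal E(v,w)=\int A\nabla v\cdot\nabla w .$$

**(L2) Boundary decay** [HKM, Ch. 6]. There is $\theta>0$ with the following property. Let $\xi\in\partial\Omega$, and let $w\ge0$ be subharmonic in $\Omega\cap B(\xi,r)$ and vanish continuously on $\partial\Omega\cap B(\xi,r)$. Then $w(x)\le C(|x-\xi|/r)^\theta\sup w$.

**(L3) Boundary Harnack principle** [A2, GS, LS]. Let $\xi\in\partial\Omega$ and $r<D/C$. Let $h_1,h_2>0$ be harmonic in $\Omega\cap B(\xi,r)$ and vanish continuously on $\partial\Omega\cap B(\xi,r)$. Then $\sup h_1/h_2\le C\inf h_1/h_2$ on $\Omega\cap B(\xi,r/C)$, and $h_1/h_2$ has a limit at $\xi$. For unbounded $\Omega$, the cone $\mathcal H_0$ is a ray.

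**(L4) Carleson and Harnack estimates** [GS, LS]. If $|y-z|\le M\delta(z)$, then $H(y)\le C_MH(z)$. In the bounded case, note that $H\approx D^nG(\cdot,x_0)$ outside $B_{x_0}$ and $H\approx D^2$ on $B_{x_0}$.

By (U), for $x\in\overline\Omega$ and finite $r\le D$ there is a point $x_r\in\Omega$ with
$$|x-x_r|=r/6\le\Lambda\,\delta(x_r).$$
By (L4), $H^*(x,r)\approx H(x_r)$ and $H^*(x,2r)\le CH^*(x,r)$.

Put $k(x,y)=G(x,y)/(H(x)H(y))$, so that
$$\frac{G\varphi(x)}{H(x)}=\int k(x,y)H\varphi\,dy,\qquad W_m(x)=\int k(x,y)V_mH^2\,dy.$$
The standard Green function estimate (see [B, GS]) is
$$k(x,y)\approx\kappa(x,|x-y|),\qquad \kappa(x,r)=\frac{r^{2-n}\,\ell(x,r)}{H^*(x,r)^2}. \tag{3.1}$$
Here $\ell=1$ if $n\ge3$, and $\ell=\log(2+\delta(x)/r)$ if $n=2$.

We recall its derivation. Let $r=|x-y|$. If $\delta(x),\delta(y)\ge cr$, then (3.1) is the interior estimate for $G$ combined with Harnack chains; for $n=2$ this uses (C). If $\delta(x)<cr$, apply (L3) to $G(\cdot,y)$ and $H$ to replace $x$ by a point $x_{c'r}$. This changes both sides of (3.1) by bounded factors. Then do the same for $y$.

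The function $\kappa(x,\cdot)$ is nonincreasing, and $\kappa(x,r)\le C\kappa(x,2r)$. Together with (L4) and the symmetry of $k$, this gives

$$k(x,y)\le C_M\,k(x,z)\quad\text{if }|x-z|\le M|x-y|, \tag{3.2}$$

$$\min\{k(x,y),k(y,z)\}\le C_0\,k(x,z), \tag{3.3}$$

$$k(x,y)\ge c_M\,\delta(z)^{2-n}H(z)^{-2}\quad\text{if }|x-z|,\,|y-z|\le M\delta(z). \tag{3.4}$$

**Lemma 3.1.** *For $b<2$ and $r>0$, we have $G(1_{\{\delta<r\}}\delta^{-b})\le C_b\,r^{2-b}$.*

*Proof.* By summing over dyadic layers, it suffices to treat $b=0$. Let $w$ solve $Lw=1_{\{\delta<r\}}$ in $\Omega_j$ with zero boundary values, and extend it by zero. If $S=\max w>0$, the maximum is attained at a point $x$ with $\delta(x)\le r$. Let $\xi\in\partial\Omega$ be nearest to $x$.

Let $\tau$ solve $L\tau=1$ in $B(\xi,Nr)$ with zero boundary values, so that $0\le\tau\le CN^2r^2$. Applying (L2) to $(w-\tau)_+$ gives
$$S\le CN^2r^2+CN^{-\theta}S .$$
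Choose $N$ large and let $j\to\infty$. ∎

**Lemma 3.2.** *If an $f$-supersolution exists, the least one solves (P).*

*Proof.* Let $u=\lim G\varphi_j$ be as in Lemma 2.2. Only the boundary values need proof. Fix $\xi\in\partial\Omega$, $t>0$ and a small $r$, and let $T=\Omega\cap B(\xi,r)$. Lemmas 2.1 and 3.1 give
$$G(1_T\varphi_j)\le t+g(t)\,G(1_Tf)\le t+Cg(t)r^{2-\beta}.$$

The function $G(1_{\Omega\setminus T}\varphi_j)$ is harmonic in $T$, vanishes on $\partial\Omega$, and is at most $u$. By (L3) it is at most $C'H$ in $\Omega\cap B(\xi,r/C)$, with $C'$ independent of $j$. Therefore
$$\limsup_{x\to\xi}u(x)\le t+Cg(t)r^{2-\beta}.$$
Let $r\to0$ and then $t\to0$. ∎

## 4. The lower bound

**Lemma 4.1.** *Let $\varphi\ge0$ be bounded with compact support in $\Omega$, and put $v=G\varphi/H$. Then for every $\lambda>0$,*
$$\int_{\{v>\lambda\}}\frac{H^2}{\delta^2}\le\frac C\lambda\int H\varphi. \tag{4.1}$$
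*Moreover, if $x\in\Omega$, $m>0$ and $m\ge2C_0v(x)$, then*
$$\int_{\{v>m\}}k(x,y)\frac{H^2}{\delta^2}\,dy\le C\,\frac{v(x)}m. \tag{4.2}$$

*Proof.* Let $p\in W^{1,2}_0(\Omega_j)$ solve $Lp=\varphi$, and put $q=\min\{p,\lambda H\}$. Since $LH\ge0$,
$$\mathcal E(q,p-q)=\lambda\,\mathcal E\big(H,(p-\lambda H)_+\big)\ge0 .$$
Hence $\mathcal E(q,q)\le\mathcal E(q,p)=\int q\varphi\le\lambda\int H\varphi$. By (L1),
$$\lambda^2\int_{\{p>\lambda H\}}H^2\delta^{-2}\le C\lambda\int H\varphi .$$
As $j\to\infty$, $p$ increases to $G\varphi$. This proves (4.1).

For $i\in\mathbb Z$ put
$$S_i=\{y:\ 2^i\le k(x,y)<2^{i+1}\},\qquad \varphi^i=\varphi\,1_{\{z:\ C_0k(x,z)\ge2^i\}} .$$
If $y\in S_i$ and $C_0k(x,z)<2^i$, then (3.3) forces $k(y,z)\le C_0k(x,z)$. Hence on $S_i$,
$$v\le C_0v(x)+G\varphi^i/H\le m/2+G\varphi^i/H .$$
Apply (4.1) to $\varphi^i$ with $\lambda=m/2$. The left side of (4.2) is then at most
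$$\frac Cm\sum_i2^{i}\int H\varphi^i\ \le\ \frac Cm\int k(x,z)H\varphi\,dz\ =\ C\,\frac{v(x)}m .\qquad∎$$

Take $\varphi=1_{B_z}$ in (4.1). By (3.4), $v$ is bounded below on bounded subsets of $\Omega$. Thus
$$H^2\delta^{-2}\ \text{ is integrable on bounded subsets of }\Omega. \tag{4.3}$$

**Proposition 4.2.** *If (P) is solvable and $0<\varepsilon\le1$, then $\varepsilon\,\mathfrak m_\varepsilon H\le C\Psi_0$.*

*Proof.* Put $v=\Psi_0/H$ and let $m\ge2C_0v(x)$. We split the integral $W_m(x)$ into two parts.

On $\{v\le m\}$, monotonicity of $g$ gives
$$V_mH\le\delta^{-\beta}g(\Psi_0)/m\le\Lambda\,L\Psi_0/m .$$
Since $G(L\Psi_0)\le\Psi_0$, this set contributes at most $\Lambda v(x)/m$.

On $\{v>m\}$ we use $V_m\le\delta^{-2}$. By Lemma 2.2, $\Psi_0$ is an increasing limit of potentials to which (4.2) applies. By monotone convergence, this set contributes at most $Cv(x)/m$.

So $W_m(x)\le C_1v(x)/m$, where we may take $C_1\ge2C_0$. Choose $m=C_1v(x)/\varepsilon$. ∎

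## 5. The upper bound

Let $\psi(r)$ be the unique $t>0$ with $t=r^{2-\beta}g(t)$. The function $\psi$ is continuous and increasing, and $\psi(r)/r^{2-\beta}=g(\psi(r))$ is nonincreasing. Hence $\psi(2r)\le2^{2-\beta}\psi(r)$, whatever $g$ is.

Put $a=\psi(\delta)/H$. This function is continuous, and there is $C_2\ge1$ with $C_2^{-1}a(z)\le a\le C_2a(z)$ on $B_z$. Since $t/g(t)$ is increasing,
$$V_m=\delta^{-2}\ \text{ on }\{a\ge m\},\qquad V_m=\frac{\delta^{-\beta}g(mH)}{mH}\ \text{ on }\{a\le m\}.$$
In particular,
$$a(z)\ge C_2m\quad\Longrightarrow\quad\int_{B_z}V_mH^2\ge c\,\delta(z)^{n-2}H(z)^2. \tag{5.1}$$

**Proposition 5.1.** *There is $\varepsilon_0\in(0,1)$ such that, if $W_m(x)\le\varepsilon_0$ for some $m$ and $x$, then (P) is solvable and $\Psi_0(x)\le CmH(x)$.*

*Proof.* Put $m'=C_2m$ and $M=2\Lambda$. We construct an $f$-supersolution $w$ with $w(x)\le CmH(x)$.

**Step 1: the set $\{a\ge m'\}$ is far from $x$.** Suppose that $a(z)\ge m'$ and $|x-z|\le2M\delta(z)$. Then (5.1) and (3.4) give $W_m(x)\ge c_*$, where $c_*=c_*(n,\Lambda,\beta)>0$. Fix $\varepsilon_0<\min\{c_*,1\}$. Then
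$$a(z)\ge m'\quad\Longrightarrow\quad|x-z|>2M\delta(z). \tag{5.2}$$
In particular, $a(x)<m'$.

**Step 2: covering.** Let $a(y)>m'$, and join $y$ to $x$ by a curve as in (U). The curve contains a point $z$ with $a(z)=m'$. By (5.2), $|z-x|>\Lambda\delta(z)$. So (U) forces $|z-y|\le\Lambda\delta(z)$.

Choose a maximal family of points $z_i\in\{a=m'\}$ whose balls $B_{z_i}$ are pairwise disjoint. Put
$$\delta_i=\delta(z_i),\qquad T_i=\Omega\cap B(z_i,M\delta_i).$$
For $z$ as above, $B_z$ meets some $B_{z_i}$. Then $\delta(z)\le\frac{11}9\delta_i$ and $|z-z_i|\le\frac29\delta_i$, so $y\in T_i$. Thus
$$\{a>m'\}\subset\bigcup_iT_i .$$

The family $\{T_i\}$ is locally finite in $\Omega$. Indeed, if $y\in T_i$, then (5.2) gives
$$\frac{\delta(y)}{M+1}\le\delta_i\le\frac{|x-y|}M .$$
As $y$ ranges over a compact subset of $\Omega$, these bounds leave room for only finitely many of the disjoint balls $B_{z_i}$.

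**Step 3: local solutions.** Put $t_i=\psi(\delta_i)=m'H(z_i)$. The function $t_i+g(t_i)G(1_{T_i}f)$ is a $1_{T_i}f$-supersolution. By Lemma 3.1 it is at most
$$t_i+Cg(t_i)\delta_i^{2-\beta}=(1+C)\,t_i .$$
Lemma 2.2 therefore gives a positive $w_i\in\mathcal S$ with
$$Lw_i=1_{T_i}f\,g(w_i),\qquad w_i\le CmH(z_i).$$
Moreover, $w_i$ is an increasing limit of potentials $G\varphi$ with $\varphi=0$ outside $T_i$.

Evaluate such a potential at $z_i$. By (3.4) and (5.1),
$$\int H\varphi\ \le\ C\delta_i^{n-2}H(z_i)^2\,\frac{G\varphi(z_i)}{H(z_i)}\ \le\ Cm\int_{B_{z_i}}V_mH^2 .$$
By (5.2) and (3.2), the values of $k(x,\cdot)$ on $T_i$ are mutually comparable. Hence
$$\frac{w_i(x)}{H(x)}\le Cm\int_{B_{z_i}}k(x,y)V_mH^2\,dy .$$
Summing over the disjoint balls gives $\sum_iw_i(x)\le CmH(x)W_m(x)$.

On any domain $\Omega_j$ containing $x$, all but finitely many $w_i$ are harmonic. By Harnack's theorem, $\sum_iw_i\in\mathcal S$, and $L$ may be applied term by term.

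**Step 4: the supersolution.** On $\{a\le m'\}$ we have
$$fg(m'H)\le\Lambda m'V_{m'}H\le\Lambda m'V_mH .$$
Therefore
$$w=m'H+G\big(1_{\{a\le m'\}}f\,g(m'H)\big)+\sum_iw_i$$
belongs to $\mathcal S$ and satisfies $w(x)\le CmH(x)$.

On $\{a\le m'\}$ we have $Lw\ge fg(m'H)\ge fg(w)$. On $T_i$ we have $Lw\ge fg(w_i)\ge fg(w)$. These sets cover $\Omega$, so $w$ is an $f$-supersolution. By Lemma 3.2, (P) is solvable and $\Psi_0\le w$. ∎

*Proof of Theorem B.* Part 2 is Propositions 4.2 and 5.1.

As $m\to\infty$, $V_m$ decreases to zero. So if $W_m(x)$ is finite for one $m$, it tends to zero by dominated convergence. The two propositions then show, for any fixed $x$, that (P) is solvable if and only if $W_m(x)<\infty$ for some $m$.

By (4.3) and (3.1), bounded subsets of $\Omega$ contribute a finite amount to $W_m(x)$. This gives existence when $\Omega$ is bounded. Uniqueness follows from Theorem A, since then $\mathcal H_0=\{0\}$.

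If $\Omega$ is unbounded, then $k(x,y)\approx|y-\xi|^{2-n}H^*(\xi,|y-\xi|)^{-2}$ for large $|y|$. This gives the stated test. ∎

## 6. Proof of Corollary C

Constants may now depend on $\gamma$. We have
$$a=\delta^\alpha/H,\qquad V_m=\delta^{-2}\min\{(a/m)^{1+\gamma},1\}.$$

**Lower bound.** Suppose $W_m(x)\le\varepsilon_0$. For $r=2^j\delta(x)\le D$, $j\ge0$, put $z=x_r$. Then $\delta(z)\approx r$, and $a(z)<C_2m$ by (5.2). Hence $V_m\ge c(mH)^{-1-\gamma}$ on $B_z$, and (3.4) gives
$$\int_{B_z}k(x,y)V_mH^2\,dy\ge c\,m^{-1-\gamma}\,r^2H^*(x,r)^{-1-\gamma}.$$
These balls have bounded overlap. Summing over $j$ gives $J_{1+\gamma}(x)\le Cm$.

**Upper bounds.** Split $\Omega$ into $B_x$ and the shells
$$\Gamma_r=\{y\in\Omega:\ r\le|y-x|<2r\},\qquad r=2^j\delta(x)/10\le D,\quad j\ge0 .$$

If $\gamma\le1$, then $V_mH^2\le m^{-1-\gamma}H^*(x,2r)^{1-\gamma}$ on $\Gamma_r$. By (3.1), this shell contributes at most $Cm^{-1-\gamma}r^2H^*(x,r)^{-1-\gamma}$ to $W_m(x)$.

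For every $\gamma$ we have $V_m\le\delta^{-2}a/m$, that is, $V_mH\le\delta^{\alpha-2}/m$. By (3.1) and (3.4), $k(x,\cdot)\le Ck(x_r,\cdot)$ on $\Gamma_r$. By Lemma 3.1, the shell contributes at most
$$\frac{C}{m}\,\frac{G(1_{\{\delta<Cr\}}\delta^{\alpha-2})(x_r)}{H(x_r)}\le\frac Cm\,\frac{r^\alpha}{H^*(x,r)} .$$

In both cases $B_x$ obeys the same bound as the first shell, since $\int_{B_x}G(x,y)\,dy\le C\delta(x)^2$. Thus $W_m\le CJ_1/m$ for every $\gamma$, and $W_m\le C(J_{1+\gamma}/m)^{1+\gamma}$ for $\gamma\le1$. This proves parts 1 and 2.

**Part 3.** We always have $HJ_{1+\gamma}\ge c\delta^\alpha$. The decay condition, applied at a boundary point nearest to $x$, gives $HJ_1\le C\delta^\alpha$. So under that condition $\Psi_0$ exists and $\Psi_0\approx\delta^\alpha$.

Conversely, suppose $\Psi_0\le C\delta^\alpha$. Fix $\xi\in\partial\Omega$ and put
$$b(t)=t^2H^*(\xi,t)^{-1-\gamma},\qquad S(r)=\int_r^Db(t)\,\frac{dt}t .$$
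Part 1 at the point $\xi_r$ gives $S(r)\le Cb(r)=-CrS'(r)$. So $r^{1/C}S(r)$ is nonincreasing. For $2r\le R<D$ it follows that
$$b(R)\lesssim S(R/2)\lesssim(r/R)^{1/C}S(r)\lesssim(r/R)^{1/C}b(r).$$
This is the decay condition. The range $r<R<2r$ is trivial. ∎

## 7. Proof of Theorem D

Constants may now depend on the domain and on the solutions. Write $T=\Omega\cap B(\xi,r)$, with $r$ small.

**Comparison.** The function $|u-v|$ is subharmonic in $T$, and $u$ is superharmonic. Compare each with the harmonic function in $T$ having the same boundary values, and apply (L3). Near $\xi$ this gives
$$|u-v|\le CH,\qquad u\ge cH .$$
The same holds for $v$, so $u\approx v$. Taking $v=\Psi_0$ gives $u\approx\mathfrak mH$. For general $v$ it follows that $|u/v-1|\le C/\mathfrak m$.

**Limits of potentials.** By (L3), the limit $k(\xi,y)=\lim_{x\to\xi}k(x,y)$ exists. By (3.1), it is comparable to $\kappa(\xi,|y-\xi|)$. For $0\le\varphi\in L^\infty_{\rm loc}$ with $G\varphi$ finite, put
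$$I(\varphi)=\int k(\xi,y)H\varphi\,dy,\qquad \Theta(\varphi)=\lim_{r\to0}\ \limsup_{x\to\xi}\frac{G(1_{B(\xi,r)}\varphi)(x)}{H(x)} .$$
We claim that
$$\liminf_{x\to\xi}\frac{G\varphi}H=I(\varphi),\qquad\limsup_{x\to\xi}\frac{G\varphi}H=I(\varphi)+\Theta(\varphi). \tag{7.1}$$

Since $\Omega$ is bounded, $k\ge c$, and so $H\varphi\in L^1(\Omega)$. Dominated convergence applies to the part of the integral outside $B(\xi,r)$. Letting $r\to0$ gives the second identity.

Fatou's lemma gives "$\ge$" in the first identity. For the converse we may assume $I(\varphi)<\infty$. Let $\bar k_r(y)$ be the mean of $k(\cdot,y)$ over $B_{\xi_r}$. Then $\bar k_r(y)\to k(\xi,y)$ as $r\to0$, and (3.1) gives
$$\bar k_r(y)\le C\kappa\big(\xi,\max\{r,|y-\xi|\}\big)\le Ck(\xi,y).$$
So the means of $G\varphi/H$ over $B_{\xi_r}$ tend to $I(\varphi)$. This proves (7.1).

Now put $\varphi_1=V_1H=\min\{\delta^{-\beta}H^{-\gamma},H\delta^{-2}\}$. Then $W_1=G\varphi_1/H$ and $I(\varphi_1)\approx\mathcal I_1(\xi,\Omega)$. By (7.1), the three cases below are those of the theorem.

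**Case 1: $I(\varphi_1)=\infty$.** For each $m\ge1$ we have $W_m\ge m^{-1-\gamma}W_1\to\infty$. Hence $\mathfrak m\to\infty$, and $u/v\to1$.

In the remaining cases $I(\varphi_1)<\infty$, so $I(V_mH)\to0$ as $m\to\infty$. By (7.1), $\liminf_{x\to\xi}\mathfrak m<\infty$. Let $l_-\le l_+$ be the lower and upper limits of $\Psi_0/H$ at $\xi$. Then $0<l_-<\infty$.

Choose a positive harmonic function $h$ in $\Omega$ whose continuous boundary values vanish near $\xi$. Normalize it so that $h/H\to1$ at $\xi$. For $K>0$, Lemma 2.2 gives a local solution $v_K$ with $Kh\le v_K\le\Psi_0+Kh$. Consequently
$$\limsup_{x\to\xi}\frac{v_K}{\Psi_0}\ge\frac K{l_-},\qquad\liminf_{x\to\xi}\frac{v_K}{\Psi_0}\le1+\frac K{l_+}. \tag{7.2}$$

**Case 2: $I(\varphi_1)<\infty$ and $\Theta(\varphi_1)=0$.** If $a(x)\ge C_2$, then (5.1) and (3.4) give $G(1_{B_x}\varphi_1)(x)\ge cH(x)$. Since $\Theta(\varphi_1)=0$, we must have $a<C_2$ near $\xi$. As $\delta^{-\beta}H^{-\gamma}=a^{1+\gamma}H\delta^{-2}$, every local solution satisfies
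$$Lu\le C\delta^{-\beta}H^{-\gamma}\le C\varphi_1\quad\text{in }T$$
for small $r$.

Let $p=G(1_TLu)$. By (7.1), $p/H$ has a finite limit at $\xi$. For the same reason $\Psi_0/H=G(L\Psi_0)/H$ has a finite limit, so $u\le CH$ near $\xi$. For large $C'$, the function $u-p+C'H$ is positive and harmonic near $\xi$, and it vanishes on $\partial\Omega$ there. By (L3), $u/H$ has a finite limit, which is positive because $u\ge cH$.

Hence all quotients have limits. By (7.2), the limit of $v_K/\Psi_0$ exceeds $1$ for large $K$.

**Case 3: $I(\varphi_1)<\infty$ and $\Theta(\varphi_1)>0$.** Suppose that $l_+=l_-$. Then $\Theta(L\Psi_0)=0$ by (7.1). Also $\Psi_0\le CH$ near $\xi$, so $\varphi_1\le CL\Psi_0$ there. This gives $\Theta(\varphi_1)=0$, a contradiction.

So $l_-<l_+\le\infty$. By (7.2), $v_K/\Psi_0$ has no limit when $K$ is large. ∎

## 8. Three applications

Here $L=-\Delta$, $f=1$ and $g(t)=t^{-\gamma}$.

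### 8.1. The tangent cone at infinity does not determine solvability

Let $\gamma=1$ and $b\ge0$. Consider $F(\zeta)=\zeta(\log\zeta)^{-b}$ on $\{\operatorname{Re}\zeta>N\}$. For large $N$ we have $|\arg F'|<\pi/4$, and $\arg F'\to0$ at infinity. So $F$ is injective, and its image $\Omega_b$ is a smooth Lipschitz epigraph whose slope tends to zero. Its tangent cone at infinity is a half-plane, where (P) has no solution.

Here $H=\operatorname{Re}F^{-1}-N$, so $H^*(\xi,r)\approx r(\log r)^b$ for large $r$. By Corollary C, the problem $-\Delta u=1/u$ is solvable in $\Omega_b$ **if and only if $b>1/2$**.

### 8.2. Discontinuous quotients on a $C^1$ boundary

Let $\gamma=1$. The proof of Theorem D shows that case 1 holds at $\xi$ exactly when $\mathfrak m\to\infty$ there. By Corollary C, this means that
$$\int_0 r\,H^*(\xi,r)^{-2}\,dr=\infty .$$

Let $\Omega$ be the image of a small half-disc $\{\operatorname{Re}\zeta>0,\ |\zeta|<\rho\}$ under $F(\zeta)=\zeta/\log(1/\zeta)$. Since $\arg F'\to0$ at the origin, $\Omega$ is a Lipschitz domain. Near $0$ its boundary is a $C^1$ graph, analytic except at $0$. By (L3), $H\approx\operatorname{Re}F^{-1}$ near $0$.

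At the origin, $H^*(0,r)\approx r\log(1/r)$. The integral converges, so $\liminf_{x\to0}W_1<\infty$. At nearby boundary points $\xi\ne0$ we have $H^*(\xi,r)\approx_\xi r$, so $W_1\to\infty$ there.

Hence $W_1$ has no limit at $0$. By Theorem D, **there are two solutions of $-\Delta u=1/u$, vanishing on this $C^1$ graph, whose quotient has no limit at $0$.** So [GLZ1, Theorem 1.7] does not extend to the case left open there.

### 8.3. All critical Lipschitz cones

Suppose a bounded Lipschitz domain agrees near $0$ with the cone over a Lipschitz domain $\Sigma\subset S^{n-1}$. Assume the cone is critical. This means that $|x|^\alpha E(x/|x|)$ is harmonic, where $E>0$ is the first Dirichlet eigenfunction of $\Sigma$. With $d=\operatorname{dist}(\cdot,\partial\Sigma)$, put
$$\Phi(m)=\int_\Sigma\min\{m^{-1-\gamma}E^{1-\gamma},\,E^2d^{-2}\},\qquad\mu(s)=\inf\{m:\ \Phi(m)\le1/s\}.$$
Then along each ray of the cone, as $x\to0$, every local solution satisfies
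$$u(x)\approx|x|^\alpha\,\mu(s),\qquad s=\log(1/|x|). \tag{8.1}$$

*Proof.* Near $0$ we have $H\approx|y|^\alpha E$. So $V_mH^2$ is comparable to $|y|^{2\alpha-2}$ times the integrand of $\Phi$. By (3.1), each dyadic annulus between radius $2|x|$ and a fixed small radius contributes $\approx\Phi(m)$ to $W_m(x)$. The ball $B(0,2|x|)$ contributes at most $C\Phi(m)$. Thus
$$cs\,\Phi(m)\le W_m(x)\le Cs\,\Phi(m)+C\int_\Omega V_mH^2 .$$
The last term tends to zero as $m\to\infty$, and $\mu(s)\to\infty$ as $s\to\infty$. So for fixed $\varepsilon$ and large $s$,
$$\mu(cs/\varepsilon)\le\mathfrak m_\varepsilon(x)\le\mu(2Cs/\varepsilon).$$
By Theorem B, the functions $\mathfrak m_\varepsilon$ for any two fixed values of $\varepsilon\le\varepsilon_0$ are comparable. This forces $\mu(2s)\le C\mu(s)$ for large $s$, and (8.1) follows. ∎

For smooth $\Sigma$ we have $E\approx d$. Then $\mu(s)$ is comparable to $s^{1/(1+\gamma)}$, $(s\log s)^{1/3}$ or $s^{(\gamma-1)/(\gamma+1)}$, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$. No novelty is claimed for this case.

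Edges produce other rates. Let $n=3$ and $1<\gamma<2$. Let $\Sigma$ be smooth except for one corner of angle $\pi/\nu$, where $\nu>2/(\gamma-1)$. Critical cones of this kind exist. To obtain one, dilate a star-shaped planar domain with such a corner and project it stereographically; the first eigenvalue then runs continuously through $(0,\infty)$.

If $\rho$ is the distance to the corner, then $E\approx\rho^{\nu-1}d$. For large $m$,
$$\Phi(m)\approx\int_0^1\min\{m^{-1-\gamma}\rho^{\nu(1-\gamma)},\,\rho^{2\nu-2}\}\,\rho\,d\rho\approx m^{-2\nu/(\nu-\alpha)} .$$
Therefore
$$u(x)\approx|x|^\alpha\big(\log(1/|x|)\big)^{\frac12-\frac{\alpha}{2\nu}} .$$
For each fixed $\gamma\in(1,2)$, every exponent in $\big(\frac1{1+\gamma},\frac12\big)$ occurs.

In a critical cone, $J_{1+\gamma}\approx s^{1/(1+\gamma)}$ along rays. These examples, together with the smooth ones for $\gamma\ge2$, show that the estimate $\mathfrak m\approx J_{1+\gamma}$ of Corollary C fails in general for every $\gamma>1$.
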